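\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\vac}{\Phi_{\rm vac}}

\title{A Short Proof of the Cluster Property for Domain Wall and Spiral
States in the Deformed Flat-Band Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Homma and Itoi found exact domain wall and spiral ground states in a
 deformed flat-band Hubbard chain. They proved that these states have an
 infinite-volume limit, and that the limit and its local excitations
 cluster exponentially. We give a short, self-contained proof for all
 values of the parameters. The ground states are Slater determinants
 whose occupied subspaces increase with the volume. This fact gives the
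 limit and the cluster property without any estimate. One Neumann series
 then gives the optimal decay rates, uniformly in the position of the
 wall. We also recover the uniqueness of the ground state at fixed
 magnetization, the spin and density profiles, and the breaking of
 symmetries.
 \smallskip

\noindent
{\bf keywords}:
 flat-band Hubbard model, domain wall, spiral state, cluster property,
 Slater determinant, overlap matrix
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum ferromagnet with short-range interactions can have ground
states in which two oppositely magnetized regions meet. The standard
example is the ferromagnetic XXZ model. Alcaraz, Salinas and Wreszinski
found its domain wall ground states \cite{ASW}, and Gottstein and Werner
described them on the infinite chain \cite{GW}. Koma and Nachtergaele
determined the energy gap above them \cite{KN1}. The ground states of the
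infinite chain were classified by Matsui for spin $1/2$ \cite{Matsui},
and by Koma and Nachtergaele for every spin \cite{KN2}. In this model a
domain wall can be represented by a product state, for which the
infinite-volume limit and the cluster property are immediate.

For itinerant electrons, Mielke \cite{Mielke} and Tasaki \cite{Tasaki}
proved ferromagnetism in Hubbard models with a flat lowest band. Homma
and Itoi deformed Tasaki's model by a complex parameter $q$, and obtained
exact ground states with a domain wall and a spiral \cite{HI1,HI2,HI3}.
These are not product states, because neighbouring orbitals overlap. The
main theorem of \cite{HI2} says that, in one dimension, they converge to
ground states of the infinite system, and that these states and their
local excitations have the cluster property with exponential decay. The
proof there, which is the only one known to us, writes expectation values
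as ratios of normalization functions. It controls these functions through
a recursion with variable coefficients, two auxiliary comparison
recursions, and a case analysis of bounds on their ratios.

In this paper, we prove the theorem without normalization functions. The
argument has three steps.
\begin{enumerate}
 \item The ground state is a Slater determinant. By Wick's rule, every
       local expectation value is a polynomial in the matrix elements of
       the projection $P_L$ onto the occupied orbitals.
 \item Enlarging the chain adds orbitals and changes none of the old
       ones. Hence $P_L$ increases to a projection $P$, and the limit
       exists. The columns of $P$ are square summable, and the cluster
       property follows.
 \item The overlap matrix of the orbitals is tridiagonal. Its diagonal is
       a constant $r+r^{-1}>2$, with $r>1$, and its other entries have
       modulus at most one. Hence the matrix elements of $P$ decay as
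       $r^{-|x-y|}$.
\end{enumerate}
We obtain the bound $Cr^{-D}$ for truncated correlations at distance $D$,
and $Cr^{-2D}$ for even operators such as spins and densities. Both rates
are optimal. The second improves on \cite{HI2}, where for $|q|>1$ the
base is $\min\{r,|q|\}$ and the bound involves the position of the wall.

The tools are classical. Step 1 rests on the work of Wick \cite{Wick} and
L\"owdin \cite{Lowdin}, and the limit is a quasi-free state in the sense
of \cite{PS}. Step 3 is an elementary case of the decay of inverses of
band matrices \cite{DMS}. For translation-invariant flat bands, the decay
of Wannier functions and projections built from overlapping orbitals is
studied in \cite{HA,FB1,FB2}. The orbitals, their factorization into a
spinor and a scalar part, and their overlaps are taken from Homma and
Itoi \cite{HI2,HI3}. Their normalization function is, up to explicit
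factors, the determinant of the overlap matrix. Our contribution is to
work with the projection instead of this determinant. Everything that we
use about the model is proved below.

Section \ref{sec:model} fixes the notation, and section \ref{sec:GS}
determines the ground states of the finite chain. Section \ref{sec:P}
contains the two lemmas on the projection. In section \ref{sec:infinite}
we state and prove the main result, Theorem \ref{th:main}. The appendix,
on which that theorem does not depend, estimates the density and shows
that our bounds are sharp.

\section{The Model \label{sec:model}}

\subsection{The Hamiltonian}

For an odd number $L=2l+1$, put
\[
 \Lambda=\{x\in\tfrac12\Z : |x|\le L/2\},\qquad
 \Lambda_o=\Lambda\cap\Z,\qquad \Lambda'=\Lambda\setminus\Z .
\]
Both end points lie in $\Lambda'$. The letters $j,k$ always denote
integers. Let $c_{x,\sigma}$ and $c^\dagger_{x,\sigma}$ be canonical
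fermion operators with vacuum $\vac$, and let
$n_{x,\sigma}=c^\dagger_{x,\sigma}c_{x,\sigma}$. We identify the spins
$\sigma=\up,\dn$ with $+1,-1$.

Fix $t,U>0$, a real $\lambda\ne0$ and a complex $q\ne0$. All powers of
$q$ refer to one choice of $\log q$. The Hamiltonian of \cite{HI2} is
\begin{gather}
 H_L=t\sum_{y\in\Lambda'}\sum_\sigma d^\dagger_{y,\sigma}d_{y,\sigma}
   +U\sum_{x\in\Lambda}n_{x,\up}n_{x,\dn},\\
 d_{y,\sigma}=q^{-\sigma/4}c_{y-\hf,\sigma}+\lambda c_{y,\sigma}
   +q^{\sigma/4}c_{y+\hf,\sigma},
\end{gather}
where operators outside $\Lambda$ are omitted. It is non-negative on the
whole Fock space. We study the ground states with $L$ electrons (quarter
filling). Define $\epsilon>2$ and $r>1$ by
\begin{equation}
 \epsilon=\lambda^2+|q|^{1/2}+|q|^{-1/2}=r+r^{-1}.
\end{equation}

\subsection{Local Operators and Symmetries}

A local operator supported in a finite set $X\subset\frac12\Z$ is a
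polynomial in the $c_{x,\sigma}$ and $c^\dagger_{x,\sigma}$ with
$x\in X$. It is even (odd) if it is a combination of monomials of even
(odd) degree. Examples of even operators are the density
$n_x=n_{x,\up}+n_{x,\dn}$ and the components of the spin $\vec S_x$,
which are the self-adjoint operators given by
\[
 S^{(1)}_x+iS^{(2)}_x=c^\dagger_{x,\up}c_{x,\dn},\qquad
 S^{(3)}_x=\tfrac12(n_{x,\up}-n_{x,\dn}).
\]
The magnetization is the eigenvalue of $\sum_{x\in\Lambda}S_x^{(3)}$.

The U(1), $\Z_2$ and translational symmetries are the $*$-automorphisms
\[
 U_\varphi(c^\dagger_{x,\sigma})=e^{i\sigma\varphi/2}c^\dagger_{x,\sigma},
 \qquad
 \Pi(c^\dagger_{x,\sigma})=c^\dagger_{-x,-\sigma},\qquad
 T_k(c^\dagger_{x,\sigma})=c^\dagger_{x+k,\sigma}.
\]
The first two fix $H_L$, and the third permutes the terms of the
Hamiltonian of the infinite chain.

\section{Ground States of the Finite Chain \label{sec:GS}}

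This section follows Tasaki's argument \cite{Tasaki}, as does \cite{HI2}.
We first rescale the electron operators so that $q$ drops out. This is an
instance of Witten's conjugation \cite{WKS}.

\subsection{Rescaled Electron Operators}

For $x\in\Lambda$, $j\in\Lambda_o$ and $\zeta\in{\mathbb C}$, define
\begin{gather}
 b^\dagger_{x,\sigma}=q^{-\sigma x/2}c^\dagger_{x,\sigma},\qquad
 a^\dagger_{j,\sigma}=\lambda b^\dagger_{j,\sigma}
   -b^\dagger_{j-\hf,\sigma}-b^\dagger_{j+\hf,\sigma},\\
 \Psi_L(\zeta)=\prod_{j=-l}^{l}
   \bigl(a^\dagger_{j,\up}+\zeta a^\dagger_{j,\dn}\bigr)\vac .
 \label{eq:Psi}
\end{gather}
Products are ordered by increasing $j$. The $j$-th factor in
(\ref{eq:Psi}) is $q^{-j/2}$ times the operator $\alpha_j^\dagger(\zeta)$
of \cite{HI2}, so $\Psi_L(\zeta)$ is the state called $\Psi(\zeta)$
there.

\subsection{Uniqueness at Fixed Magnetization}

\begin{theorem}\label{th:finite}
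 For $N=0,\dots,L$, the $L$-electron ground state with magnetization
 $L/2-N$ has energy zero and is unique up to a scalar. It is the
 coefficient of $\zeta^N$ in $\Psi_L(\zeta)$. In particular,
 $H_L\Psi_L(\zeta)=0$.
\end{theorem}

\begin{proof}
 By positivity, $H_L\Phi=0$ is equivalent to
 \[
  d_{y,\sigma}\Phi=0\quad(y\in\Lambda',\ \sigma=\up,\dn),\qquad
  c_{x,\up}c_{x,\dn}\Phi=0\quad(x\in\Lambda).
 \]
 The $a^\dagger_{j,\sigma}$ with $j\in\Lambda_o$ and the
 $c^\dagger_{y,\sigma}$ with $y\in\Lambda'$ form a basis of the creation
 operators. We regard $\Phi$ as a polynomial in these anticommuting
 variables. Since $\{d_{y,\sigma},a^\dagger_{j,\tau}\}=0$, the operator
 $d_{y,\sigma}$ is $\lambda$ times the derivative with respect to
 $c^\dagger_{y,\sigma}$. The first condition therefore says that $\Phi$
 contains only the $a^\dagger_{j,\sigma}$.

 Let $\partial_{j,\sigma}$ be the derivative with respect to
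 $a^\dagger_{j,\sigma}$, and zero if $|j|>l$. On such polynomials,
 $q^{\sigma x/2}c_{x,\sigma}$ acts as $\lambda\partial_{x,\sigma}$ for
 $x\in\Lambda_o$, and as
 $-\partial_{x-\hf,\sigma}-\partial_{x+\hf,\sigma}$ for $x\in\Lambda'$.
 The second condition at $x=j$ excludes the monomials containing both
 $a^\dagger_{j,\up}$ and $a^\dagger_{j,\dn}$. As there are $L$ electrons,
 this leaves
 \[
  \Phi=\sum_{\sigma_{-l},\dots,\sigma_l}\phi(\sigma_{-l},\dots,\sigma_l)
  \prod_{j=-l}^{l}a^\dagger_{j,\sigma_j}\vac .
 \]
 The conditions at $x=\pm L/2$ now hold automatically. At $x=j+\hf$ with
 $-l\le j<l$, the condition reads
 $(\partial_{j,\up}\partial_{j+1,\dn}
 -\partial_{j,\dn}\partial_{j+1,\up})\Phi=0$, which says that $\phi$ is
 symmetric in $\sigma_j$ and $\sigma_{j+1}$. Thus $H_L\Phi=0$ if and only
 if $\phi$ depends only on the number of down spins.
\end{proof}

\section{The One-Electron Projection \label{sec:P}}

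From now on we fix $\zeta$, and write $\langle\,\cdot\,\rangle_L$ for the
normalized expectation value in $\Psi_L=\Psi_L(\zeta)$.

\subsection{Definition of the Projection}

Let ${\mathfrak h}=\ell^2(\frac12\Z\times\{\up,\dn\})$, with standard
basis $\delta_{x,\sigma}$ and with inner product linear in the second
argument. For finitely supported $f$, put
$c^\dagger(f)=\sum f(x,\sigma)c^\dagger_{x,\sigma}$, and let $c(f)$ be
its adjoint. Define
\begin{gather}
 \xi_x=q^{-x/2}\delta_{x,\up}+\zeta q^{x/2}\delta_{x,\dn},\qquad
 m_x=\|\xi_x\|^2=|q|^{-x}+|\zeta|^2|q|^{x},\\
 v_j=\frac{(-1)^j}{\sqrt{m_j}}
   \bigl(\lambda\xi_j-\xi_{j-\hf}-\xi_{j+\hf}\bigr).
\end{gather}
The vectors $e_x=\xi_x/\sqrt{m_x}$ are orthonormal. The orbitals $v_j$
are linearly independent, and $\Psi_L$ is a non-zero multiple of
$\prod_{|j|\le l}c^\dagger(v_j)\vac$.

Let $P_L$ be the orthogonal projection onto the span of the $v_j$ with
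$|j|\le l$, and $P$ that onto the closed span of all $v_j$. The orbitals
do not depend on $L$, so the ranges of the $P_L$ increase, and
\begin{equation}
 \lim_{L\to\infty}P_Lf=Pf\qquad(f\in{\mathfrak h}).
 \label{eq:strong}
\end{equation}

\subsection{Wick's Rule}

\begin{lemma}\label{lem:Wick}
 For $f,g$ supported in $\Lambda$,
 \begin{equation}
  \langle c^\dagger(f)c(g)\rangle_L=(g,P_Lf),\qquad
  \langle c(f)c(g)\rangle_L=\langle c^\dagger(f)c^\dagger(g)\rangle_L=0.
  \label{eq:pair}
 \end{equation}
 If each $\gamma_i$ is a creation or annihilation operator in $\Lambda$,
 then
 \begin{equation}
  \langle\gamma_1\cdots\gamma_N\rangle_L
  =\sum_{\pi}{\rm sgn}(\pi)\prod_{(i,i')\in\pi}
   \langle\gamma_i\gamma_{i'}\rangle_L .
  \label{eq:Wick}
 \end{equation}
 Here $\pi$ runs over the partitions of $\{1,\dots,N\}$ into pairs
 $i<i'$, and ${\rm sgn}(\pi)$ is the sign of the permutation that lists
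 the pairs one after another. The sum is zero for odd $N$.
\end{lemma}

\begin{proof}
 We recall the standard argument. Both $c^\dagger(P_Lf)$ and
 $c((1-P_L)f)$ annihilate $\Psi_L$. Let $\gamma$ be the former if
 $\gamma_1=c^\dagger(f)$, and the latter if $\gamma_1=c(f)$. Then
 $\gamma\Psi_L=0=(\gamma_1-\gamma)^\dagger\Psi_L$. We may therefore
 replace $\gamma_1$ by $\gamma$ and anticommute it to the right:
 \[
  \langle\gamma_1\cdots\gamma_N\rangle_L
  =\sum_{i=2}^N(-1)^i\{\gamma,\gamma_i\}\,
  \langle\gamma_2\cdots\gamma_{i-1}\gamma_{i+1}\cdots\gamma_N\rangle_L .
 \]
 The case of two factors gives
 $\langle\gamma_1\gamma_i\rangle_L=\{\gamma,\gamma_i\}$, and hence
 (\ref{eq:pair}). Induction on $N$ gives (\ref{eq:Wick}).
\end{proof}

\subsection{Decay of the Projection}

\begin{lemma}\label{lem:decay}
 The numbers $\rho_{x,y}=(e_x,Pe_y)$ are real, and
 \begin{equation}
  |\rho_{x,y}|\le C_0\,r^{-|x-y|},\qquad
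  C_0=\frac{4\epsilon r}{r-r^{-1}} .
 \end{equation}
\end{lemma}

\begin{proof}
 The formula for $m_x$ gives
 \begin{align}
  m_{x-\hf}+m_{x+\hf}&=(\epsilon-\lambda^2)\,m_x,\label{eq:sum}\\
  m_{x-\hf}\,m_{x+\hf}&=m_x^2
    +|\zeta|^2\bigl(|q|^{1/2}-|q|^{-1/2}\bigr)^2 .\label{eq:prod}
 \end{align}
 Hence the only non-zero overlaps are
 \[
  (v_j,v_j)=\epsilon,\qquad (v_j,v_{j\pm1})=-\beta_{j\pm\hf},\qquad
  \beta_y:=\frac{m_y}{\sqrt{m_{y-\hf}m_{y+\hf}}}\in(0,1].
 \]
 The overlap matrix on $\ell^2(\Z)$ is thus $\epsilon-K$, where
 $K_{j,j\pm1}=\beta_{j\pm\hf}$ and $\|K\|\le2<\epsilon$. Let $K^0$ be
 obtained from $K$ by replacing every $\beta_y$ by $1$. Put
 $\Gamma=(\epsilon-K)^{-1}$ and $\Gamma^0=(\epsilon-K^0)^{-1}$.
 Comparing the series $\Gamma=\sum_{N\ge0}\epsilon^{-N-1}K^N$ term by
 term with that for $\Gamma^0$, we get
 \begin{equation}
  0\le\Gamma_{j,k}\le\Gamma^0_{j,k}=\frac{r^{-|j-k|}}{r-r^{-1}} .
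  \label{eq:Gamma}
 \end{equation}
 To check the last equality, multiply by $\epsilon-K^0$ and use
 $\epsilon=r+r^{-1}$.

 Let $R:\ell^2(\Z)\to{\mathfrak h}$ send the $j$-th basis vector to
 $v_j$. Since $R^\dagger R=\epsilon-K$ is bounded and invertible, the
 projection onto the range of $R$ is $P=R\,\Gamma R^\dagger$. Thus
 \begin{equation}
  \rho_{x,y}=\sum_{|j-x|\le\hf}\ \sum_{|k-y|\le\hf}
   (e_x,v_j)\,\Gamma_{j,k}\,(v_k,e_y).
  \label{eq:rho}
 \end{equation}
 There are at most four terms, all real. In each of them
 $|j-k|\ge|x-y|-1$, and both inner products have modulus at most
 $\sqrt\epsilon$.
\end{proof}

\section{The Infinite-Volume Limit \label{sec:infinite}}

A state $\omega$ on the local operators is a ground state if
\begin{equation}
 \lim_{L\to\infty}\omega(A^\dagger[H_L,A])\ge0
 \quad\mbox{for every local }A .
 \label{eq:ground}
\end{equation}
The excited states above it are
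$\omega^E(A)=\omega(E^\dagger AE)/\omega(E^\dagger E)$, where $E$ is
local and $\omega(E^\dagger E)>0$. A state has the cluster property if
$\omega(AB)-\omega(A)\omega(B)\to0$ whenever one of the local operators
$A,B$ is fixed and the other is translated to $+\infty$ or $-\infty$.

\begin{theorem}\label{th:main}
 For all parameters of section \ref{sec:model} and all
 $\zeta\in{\mathbb C}$, the following hold.
 \begin{enumerate}
  \item[(i)] The limit
   $\omega_\zeta(A)=\lim_{L\to\infty}\langle A\rangle_L$ exists for every
   local $A$, and $\omega_\zeta$ is a ground state.
  \item[(ii)] Let $A$ and $B$ be supported in sets of at most $N$ sites,
   at distance at least $D>0$ from each other. Put $\nu=2$ if $B$ is
   even, and $\nu=1$ otherwise. Then
   \begin{equation}
    |\omega_\zeta(AB)-\omega_\zeta(A)\omega_\zeta(B)|
    \le C\,\|A\|\,\|B\|\,r^{-\nu D},
    \label{eq:cluster}
   \end{equation}
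   where $C$ depends only on $N$ and $\epsilon$.
  \item[(iii)] The same bound holds in every excited state
   $\omega_\zeta^E$, provided that the support of $B$ is also at distance
   at least $D$ from that of $E$. Here $C$ may depend on $E$ and
   $\omega_\zeta(E^\dagger E)$ as well.
 \end{enumerate}
 The bounds also hold with $BA$ in place of $AB$. In particular,
 $\omega_\zeta$ and all excited states above it have the cluster
 property.
\end{theorem}

The all-spin-up state is $\omega_\up=\omega_0$. Since
$\Pi(a^\dagger_{j,\up})=a^\dagger_{-j,\dn}$, the all-spin-down state is
$\omega_\dn=\omega_0\circ\Pi$. The theorem therefore covers both.

\subsection{Existence of the Ground State}

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
 By Lemma \ref{lem:Wick} and the anticommutation relations,
 $\langle A\rangle_L$ is a polynomial, independent of $L$, in finitely
 many matrix elements of $P_L$. It converges by (\ref{eq:strong}). The
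 limit satisfies (\ref{eq:pair}) and (\ref{eq:Wick}) with $P$ in place of
 $P_L$.

 The terms of $H_L$ are even and of finite range, so $[H_L,A]$ equals a
 fixed local operator $A'$ for large $L$. Since $H_L\Psi_L=0$, we have
 $\langle A^\dagger A'\rangle_L=\langle A^\dagger H_LA\rangle_L\ge0$.
 Letting $L\to\infty$ gives (\ref{eq:ground}).
\end{proof}

\subsection{Correlation Functions and Broken Symmetries}

The range of $P$ lies in the closed span of the $e_x$. With the unit
spinor $\chi_{x,\sigma}=(\delta_{x,\sigma},e_x)$, the electron two-point
function is therefore
\begin{equation}
 \omega_\zeta(c^\dagger_{x,\sigma}c_{y,\tau})
 =\overline{\chi_{x,\sigma}}\,\chi_{y,\tau}\,\rho_{x,y}.
 \label{eq:two}
\end{equation}
The spinor $\chi_x$ is proportional to $(1,\zeta q^x)$, so its spin is
\[
 \vec s_x=\frac{\bigl(2\,{\rm Re}(\zeta q^x),\ 2\,{\rm Im}(\zeta q^x),\
   1-|\zeta q^x|^2\bigr)}{2(1+|\zeta q^x|^2)} .
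\]
From (\ref{eq:two}) and Wick's rule we read off, for $x\ne y$,
\begin{align}
 \omega_\zeta(n_x)&=\rho_{x,x},&
 \omega_\zeta(\vec S_x)&=\vec s_x\,\omega_\zeta(n_x),\label{eq:one}\\
 \omega_\zeta(n_xn_y)&=\rho_{x,x}\rho_{y,y}-\rho_{x,y}^2,&
 \omega_\zeta(S^{(i)}_xS^{(i')}_y)
  &=s^{(i)}_xs^{(i')}_y\,\omega_\zeta(n_xn_y).\label{eq:nn}
\end{align}
The density $\rho_{x,x}=\|Pe_x\|^2$ is strictly positive, because $e_x$
overlaps some $v_j$. Its asymptotic values are found in the appendix.

Let $\zeta\ne0$. By (\ref{eq:one}), the transverse spin turns through the
angle $\arg q$ per unit length. If $|q|\ne1$, the third component changes
sign exactly once, at the point $z$ defined by $|\zeta|=|q|^{-z}$. These
are the spiral and the domain wall.

Formula (\ref{eq:one}) also shows that different values of $\zeta$ give
different states. On ${\mathfrak h}$, the inverses of $U_\varphi$, $T_k$
and $\Pi$ send $\xi_x(\zeta)$ to
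$e^{-i\varphi/2}\xi_x(e^{i\varphi}\zeta)$, $q^{-k/2}\xi_{x-k}(q^k\zeta)$
and $\zeta\,\xi_{-x}(1/\zeta)$, respectively. The prefactors do not
depend on $x$, and the state is determined by the range of $P$. Hence
\begin{equation}
 \omega_\zeta\circ U_\varphi=\omega_{e^{i\varphi}\zeta},\qquad
 \omega_\zeta\circ T_k=\omega_{q^k\zeta},\qquad
 \omega_\zeta\circ\Pi=\omega_{1/\zeta}.
\end{equation}
So for $\zeta\neq0$ the U(1) symmetry is broken, $T_k$ is broken exactly
when $q^k\ne1$, and $\Pi$ is broken exactly when $\zeta\ne\pm1$. The
first two identities also hold at $\zeta=0$, so $\omega_\up$ and
$\omega_\dn$ break only $\Pi$ among the three symmetries.

\subsection{The Cluster Property}

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
 The operators on $N$ sites form a finite-dimensional algebra, which is
 the same for every choice of the sites. The normal-ordered monomials,
 of degree at most $4N$, are a basis. The coefficients of an operator
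 are bounded by its norm times a constant depending only on $N$, and an
 even operator contains only even monomials. It thus suffices to treat
 monomials $A$ and $B$.

 Expand $\omega_\zeta(AB)$ by Wick's rule. Call a pair mixed if it joins
 a factor of $A$ to a factor of $B$. The pairings without mixed pairs add
 up to $\omega_\zeta(A)\omega_\zeta(B)$. Every other pairing has at least
 $\nu$ mixed pairs, because their number has the parity of the degree of
 $B$. By (\ref{eq:two}) and Lemma \ref{lem:decay}, a mixed pair
 contributes a factor of modulus at most $C_0r^{-D}$. Every pair
 contributes a factor of modulus at most $1$. The left side of
 (\ref{eq:cluster}) is therefore at most $(8N)!\,(C_0r^{-D})^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (iii)]
 We may again take $B$ to be a monomial. Then $BE=E'B$, where $E'=E$ if
 $B$ is even, and $E'$ is $E$ with the sign of its odd part reversed if
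 $B$ is odd. Part (ii) gives
 \[
  \omega_\zeta(E^\dagger ABE)
  =\omega_\zeta(E^\dagger AE')\,\omega_\zeta(B)+O(\|A\|r^{-\nu D}).
 \]
 We can replace $E'$ by $E$ on the right, since $\omega_\zeta(B)=0$ for
 odd $B$. Hence
 \[
  \omega^E_\zeta(AB)=\omega^E_\zeta(A)\,\omega_\zeta(B)
   +O(\|A\|r^{-\nu D}).
 \]
 The case $A=1$ reads
 $\omega^E_\zeta(B)=\omega_\zeta(B)+O(r^{-\nu D})$, and substituting this
 proves (iii). Finally, the bounds for $BA$ follow from
 $\omega(BA)=\overline{\omega(A^\dagger B^\dagger)}$, which holds in any
 state.
\end{proof}

Lemma \ref{lem:decay} entered only through the rate. For the cluster
property itself, it is enough that
$(\delta_{y,\tau},P\delta_{x,\sigma})\to0$ as $|y|\to\infty$, and this
holds because $P\delta_{x,\sigma}$ is square summable.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Appendix}

Here constants depend only on $\lambda$ and $|q|$. We write $F\asymp G$
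if $F/G$ lies between two positive constants.

\subsection{Estimates of the Density}

Put $Q=\max\{|q|,|q|^{-1}\}$ and $p=\min\{Q,r\}$, and let
\[
 \bar n_x=\frac{\lambda^2}{\sqrt{\epsilon^2-4}}\quad(x\in\Z),\qquad
 \bar n_x=1-\frac{\lambda^2}{\sqrt{\epsilon^2-4}}\quad(x\in\Z+\tfrac12).
\]

\begin{theorem}\label{th:density}
 If $|q|=1$ or $\zeta=0$, then $\omega_\zeta(n_x)=\bar n_x$. Otherwise,
 with $|\zeta|=|q|^{-z}$,
 \begin{equation}
  |\omega_\zeta(n_x)-\bar n_x|\le C\,p^{-2|x-z|}\times
  \begin{cases}
   1&\mbox{if }Q\ne r,\\
   1+|x-z|&\mbox{if }Q=r.
  \end{cases}
  \label{eq:density}
 \end{equation}
\end{theorem}

\begin{proof}
 Let $\Delta(x)=\sum_{y\in\Z+\hf}(1-\beta_y)\,r^{-2|x-y|}$. The resolvent
 identity
 \begin{equation}
  \Gamma^0-\Gamma=\Gamma^0(K^0-K)\Gamma
  \label{eq:res}
 \end{equation}
 and (\ref{eq:Gamma}) give
 $0\le\Gamma^0_{j,k}-\Gamma_{j,k}\le C\Delta(x)$ for $j,k$ within
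 distance $\hf$ of $x$. So replacing $\Gamma$ by $\Gamma^0$ in
 (\ref{eq:rho}) changes $\rho_{x,x}$ by at most $C\Delta(x)$. For integer
 $x$ the result is $\lambda^2/(r-r^{-1})=\bar n_x$. For $x\in\Z+\hf$ it
 is, by (\ref{eq:sum}),
 \[
  \frac1{r-r^{-1}}\left(\frac{m_x}{m_{x-\hf}}+\frac{m_x}{m_{x+\hf}}
   -\frac{2\beta_x}{r}\right)
  =\frac{(\epsilon-\lambda^2)\beta_x^2-2\beta_x/r}{r-r^{-1}} .
 \]
 This equals $\bar n_x$ when $\beta_x=1$, and $1-\beta_x\le\Delta(x)$.
 In both cases, then, $|\omega_\zeta(n_x)-\bar n_x|\le C\Delta(x)$.

 If $|q|=1$ or $\zeta=0$, then $\beta_y=1$ by (\ref{eq:prod}), and
 $\Delta=0$. Otherwise $m_y=|\zeta|(Q^{y-z}+Q^{z-y})$, and
 (\ref{eq:prod}) gives
 \begin{equation}
  1-\beta_y\asymp1-\beta_y^2\asymp Q^{-2|y-z|}.
  \label{eq:beta}
 \end{equation}
 Thus $\Delta(x)\asymp\sum_yQ^{-2|y-z|}r^{-2|x-y|}$. The terms with $y$
 outside the interval between $x$ and $z$ form two geometric series, with
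 total $\asymp p^{-2|x-z|}$. The other terms form a geometric progression
 with ratio $(Q/r)^{\pm2}$, and each is at most $p^{-2|x-z|}$. If
 $Q\ne r$, their sum is $O(p^{-2|x-z|})$. If $Q=r$, they all equal
 $p^{-2|x-z|}$, and there are $|x-z|+O(1)$ of them. So $\Delta(x)$ has
 exactly the order of the right side of (\ref{eq:density}).
\end{proof}

\subsection{Sharpness of the Estimates}

We show that (\ref{eq:Gamma}) can be reversed up to a constant. The
Neumann series reads
\[
 \Gamma_{j,k}=\sum_w\epsilon^{-|w|-1}\prod_{y\in\Z+\hf}\beta_y^{N_y(w)},
\]
where $w$ runs over the nearest-neighbour walks from $j$ to $k$, $|w|$ is
the number of steps, and $N_y(w)$ counts the steps across $y$. The
weights $\epsilon^{-|w|-1}/\Gamma^0_{j,k}$ define a probability measure.
Cutting a walk at a step across $y$, we find
\[
 {\mathbb E}N_y=\frac{\Gamma^0_{j,y-\hf}\Gamma^0_{y+\hf,k}
  +\Gamma^0_{j,y+\hf}\Gamma^0_{y-\hf,k}}{\Gamma^0_{j,k}}
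 \le\frac{2r}{r-r^{-1}} .
\]
We have $\beta_y\ge Q^{-1/2}$, since $m_{y\pm\hf}\le Q^{1/2}m_y$.
Together with (\ref{eq:beta}), or trivially if all $\beta_y=1$, this
bounds $\sum_y|\log\beta_y|$ by a constant. By Jensen's inequality,
\[
 \Gamma_{j,k}/\Gamma^0_{j,k}
 \ge\exp\Bigl(\sum_y{\mathbb E}N_y\,\log\beta_y\Bigr),
\]
and therefore $\Gamma_{j,k}\asymp\Gamma^0_{j,k}$. There are two
consequences.

First, $|\rho_{j,k}|=\lambda^2\Gamma_{j,k}\asymp r^{-|j-k|}$. By
(\ref{eq:two}) and (\ref{eq:nn}), the electron two-point function has
decay length exactly $1/\log r$, and the truncated density correlation
has decay length exactly $1/(2\log r)$. Both exponents in
(\ref{eq:cluster}) are thus optimal. In particular, the bound on decay
lengths stated in section 5.3 of \cite{HI2}, namely $1/(2\log p)$ for
$|q|>1$ and $1/(2\log r)$ for $|q|=1$, is to be read for even operators.
For these it follows from Theorem \ref{th:main}.

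Second, all entries on the right of (\ref{eq:res}) are non-negative. For
$|q|\ne1$ and $\zeta\ne0$ we obtain
\[
 \bar n_j-\omega_\zeta(n_j)=\lambda^2(\Gamma^0-\Gamma)_{j,j}
 \asymp\Delta(j).
\]
So (\ref{eq:density}) gives the true order at integer sites. The estimate
$O(p^{-2|x-z|})$ is stated in \cite{HI2} without exception. We see that
the factor $1+|x-z|$ is necessary when $Q=r$, that is, at the single
value $\lambda^2=Q+Q^{-1}-Q^{1/2}-Q^{-1/2}$.

\end{document}
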